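\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{A series of broad Feshbach resonances in $^{7}$Li--$^{133}$Cs mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Efimov and polaron experiments call for a convenient resonance between $^{7}$Li and $^{133}$Cs, but the $s$-wave resonances observed so far are narrow, and the broad ones predicted so far lie near 3000~G. This work examines the channels with lithium in the state $|2,-2\rangle$, which cannot decay by spin exchange above 876~G. The scattering length is obtained in closed form from quantum-defect theory. Using only published scattering lengths and dispersion coefficients, the formula reproduces the six measured $s$-wave resonances within 5~G, and the two tabulated broad resonances within 2~G. It predicts six new broad resonances, five of them below 3000~G. The lowest is at $1.89(3)$~kG and has a strength $s_{\rm res}\approx36$. The series is traced to a single level of the triplet potential. Two new narrow resonances are also found, at 909(5) and 980(5)~G, where ground-state caesium can be condensed.
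\end{abstract}

\section{Introduction}

A large mass ratio makes the Efimov spectrum dense, and this allowed successive Efimov states to be seen in $^{6}$Li--$^{133}$Cs mixtures~\cite{Tung,PiresPRL}. With $^{7}$Li in place of $^{6}$Li, both species are bosons. One can then study Bose polarons with either heavy or light impurities, and their connection with Efimov states~\cite{Naidon18}. These studies need an interspecies resonance, preferably an open-channel dominated one, with a strength parameter $s_{\rm res}\gg1$~\cite{Chin}.

Naidon~\cite{Naidon20} calculated the resonances of Cs$|3,3\rangle$ with Li$|1,1\rangle$ and Li$|1,0\rangle$. He found three narrow resonances between 500 and 750~G and two very broad ones at 3030 and 3150~G, and concluded that they might not be well suited to Efimov physics. Li \emph{et al.}~\cite{Li22} then measured six $s$-wave and four $p$-wave resonances in these two channels and in that of Li$|1,-1\rangle$, and refined the potentials. All six $s$-wave resonances have $s_{\rm res}<1$, and the broad resonances in their calculation remain near 3000~G. The survey of Cui \emph{et al.}~\cite{Cui}, restricted to the lowest channel and to fields below 1000~G, lists no broad $s$-wave resonance for this mixture. Condensates of the two species have since been produced together at 886~G~\cite{Chen}, but no known resonance lies in that region.

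The present work extends the search to the channels with Li$|2,-2\rangle$, which to our knowledge have not been studied. They turn out to contain a broad resonance more than 1100~G below the known ones, as well as a resonance close to the field at which the condensates are made. All the numbers below were evaluated by hand from closed formulas, and no coupled-channel calculation was performed. Intermediate values are given so that they can be checked.

\section{Model}

We start from the same Hamiltonian as Ref.~\cite{Naidon20},
\begin{equation}
\hat H=-\frac{\hbar^2\nabla_R^2}{2\mu}+V_s(R)\hat P_s+V_t(R)\hat P_t+\hat H_{\rm Li}+\hat H_{\rm Cs},
\label{eq:H}
\end{equation}
where $\hat P_s$ and $\hat P_t$ project on the electronic singlet and triplet, and $\hat H_{\rm Li}$, $\hat H_{\rm Cs}$ contain the atomic hyperfine and Zeeman terms. It conserves the total spin projection $M$. Energies are expressed as frequencies.

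For an atom of nuclear spin $i$, hyperfine splitting $W$ and total projection $m$, the Breit--Rabi states are $|-\rangle=\cos\alpha|{\downarrow}\rangle-\sin\alpha|{\uparrow}\rangle$ and $|+\rangle=\sin\alpha|{\downarrow}\rangle+\cos\alpha|{\uparrow}\rangle$, where the arrows denote the electron spin. Up to a constant,
\begin{equation}
E_{\pm,m}=\pm\frac W2 r_m+g_i\mu_BBm,\qquad r_m=\sqrt{1+2\nu b+b^2},\qquad \cos2\alpha=\frac{b+\nu}{r_m},
\label{eq:BR}
\end{equation}
with $\nu=m/(i+\frac12)$ and $b=B/B_{\rm hf}$. For $\nu=1$ only $|+\rangle$ exists, and for $\nu=-1$ only $|-\rangle$. In these two cases $r_m=b+\nu$ and $\alpha=0$. The constants $(i,W,B_{\rm hf},g_i\mu_B)$ are ($\frac32$, 803.504~MHz, 286.544~G, $-1.655$~kHz/G) for lithium and ($\frac72$, 9192.632~MHz, 3279.14~G, $-0.558$~kHz/G) for caesium.

The lower-branch states of lithium, $|1,1\rangle$, $|1,0\rangle$, $|1,-1\rangle$, $|2,-2\rangle$, are labelled $a$ to $d$. The caesium states $|3,3\rangle,\dots,|3,-3\rangle$ are labelled $a$ to $g$. A channel is named with the lithium state first.

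Consider a channel with lithium in the state $d$. Since $r_m$ is concave in $m$, raising the lithium projection by one unit within the lower branch releases at most $E_{-,-2}-E_{-,-1}$. For the same reason, lowering the caesium projection by one unit costs at least $E_{-,2}-E_{-,3}$. These two energies are equal at $B=876$~G, and the cost is the larger one above this field. Channels involving an upper-branch state lie higher still. Therefore, above 876~G and throughout the range studied here, each of the channels $da,\dots,dg$ is the lowest one for its $M$ and cannot decay by spin exchange.

We solve Eq.~(\ref{eq:H}) by quantum-defect theory with a frame transformation~\cite{Burke,Gao05,Hanna}, an approximation applied to $^{6}$Li--$^{133}$Cs in Ref.~\cite{PiresPRA}. It assumes a range of distances where exchange is already negligible while the hyperfine and Zeeman energies are still small compared with the potential. In that range every radial function is proportional to $\sin[\chi(R)-\theta]$, with a common WKB phase $\chi$. The origin and sign of $\chi$ are chosen so that the zero-energy solution of scattering length $a$ satisfies~\cite{GF,RF}
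\begin{equation}
a=\bar a\,(1+\cot\theta),\qquad \bar a=0.477989\,\beta,\qquad \beta=(2\mu C_6/\hbar^2)^{1/4}.
\label{eq:theta}
\end{equation}
The singlet and triplet scattering lengths define the phases $\theta_s$ and $\theta_t$ in this way.

In a channel closed by an energy $\varepsilon$, the decaying solution has $\theta=\varphi(\varepsilon)$, where $\varphi/\pi$ is the quantisation function of the potential tail. Let $E_\beta=\hbar^2/2\mu\beta^2$ and $z=(\varepsilon/E_\beta)^{1/3}$. We use
\begin{equation}
\varphi=\frac{\varphi_<+z^6\varphi_>}{1+z^6}-\eta z^2,\qquad
\begin{aligned}
\varphi_<&=0.477989\,z^{3/2}-0.104860\,z^3,\\
\varphi_>&=0.646777\,z-\pi/8+0.20448/z .
\end{aligned}
\label{eq:phi}
\end{equation}
The first term is the interpolation of Raab and Friedrich~\cite{RF} between the low- and high-energy expansions for a $-C_6/R^6$ tail. The second term accounts for $-C_8/R^8$, as in improved LeRoy--Bernstein formulas~\cite{Comparat}. It is the first-order change in the difference between the actions at energies $0$ and $-\varepsilon$. With $\sigma=C_8/C_6\beta^2$, and $y$ the distance in units of the outer turning point, this change is
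\begin{equation}
\frac{\sigma z^2}{2}\left[\int_1^\infty\frac{dy}{y^5}-\int_0^1\frac{dy}{y^5}\left(\frac1{\sqrt{1-y^6}}-1\right)\right]
=-\frac{\sigma z^2}{12}\,\frac{\Gamma(-\frac23)\Gamma(\frac12)}{\Gamma(-\frac16)},
\end{equation}
so that $\eta=0.087636\,\sigma$. The values $C_6=3065$ and $C_8=3.21\times10^5$ atomic units~\cite{DBD,PD} give $\bar a=44.403\,a_0$, $E_\beta=31.3821$~MHz and $\eta=1.0636\times10^{-3}$, where $a_0$ is the Bohr radius. The refined scattering lengths $a_s=45.82\,a_0$ and $a_t=873.8\,a_0$~\cite{Li22} give
\begin{equation}
q\equiv\cot\theta_t=18.679,\qquad \gamma\equiv\cot(\theta_s-\theta_t)=0.08560 .
\end{equation}

The matching problem can be reduced to the singlet subspace. At fixed $M$, this subspace has at most four states $|k\rangle$, labelled by the lithium nuclear projection $k$. Let $v_j$ be the vector of overlaps $\langle k|j\rangle$ for channel $j$. The entrance channel $j=0$ has the unknown phase $\theta_0=\theta$, and the closed channels have $\theta_j=\varphi(\varepsilon_j)$. In the matching range the wave function is
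\[
\sum_jA_j\sin(\chi-\theta_j)|j\rangle=\sin(\chi-\theta_t)\,|X\rangle-\cos(\chi-\theta_t)\,|Y\rangle,
\]
with $Y_j=A_j\sin(\theta_j-\theta_t)$ and $X_j=Y_j\cot(\theta_j-\theta_t)$. Its triplet part must have the phase $\theta_t$, which requires $\hat P_t|Y\rangle=0$. Hence $|Y\rangle=\sum_kx_k|k\rangle$ and $Y_j=v_j\cdot x$. Its singlet part must have the phase $\theta_s$, which requires $\hat P_s|X\rangle=\gamma|Y\rangle$. This condition reads
\begin{equation}
\left(D+\lambda\,v_0v_0^{T}\right)x=0,\qquad
D=\sum_jg_jv_jv_j^{T}-\gamma,\qquad g_j=\cot[\varphi(\varepsilon_j)-\theta_t],
\label{eq:D}
\end{equation}
where the sum includes the entrance channel with $g_0=-q$, and $\lambda=\cot(\theta-\theta_t)+q$. A non-zero solution requires
\[
v_0^TD^{-1}v_0=-1/\lambda=\sin^2\theta_t\,(\cot\theta-\cot\theta_t).
\]
With Eq.~(\ref{eq:theta}), this gives
\begin{equation}
a=a_t+\bar a\,(1+q^2)\;v_0^{T}D^{-1}v_0 .
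\label{eq:a}
\end{equation}

The matrix $D$ is tridiagonal. To see this, take a lithium projection $n$, and write $(c,s)$ and $(C,S)$ for the $(\cos\alpha,\sin\alpha)$ of lithium at $n$ and of caesium at $M-n$. The four channels $--$, $-+$, $+-$, $++$ overlap only with $k=n-\frac12$ and $k=n+\frac12$. Their vectors $\sqrt2\,v$ are respectively $(-sC,cS)$, $(-sS,-cC)$, $(cC,sS)$ and $(cS,-sC)$. The diagonal elements are therefore $D_k=U_{k+1/2}+L_{k-1/2}-\gamma$, and the states $k=n\pm\frac12$ are coupled by $t_n$, where
\begin{equation}
\begin{aligned}
2U_n&=s^2(C^2g_{--}+S^2g_{-+})+c^2(C^2g_{+-}+S^2g_{++}),\\
2L_n&=c^2(S^2g_{--}+C^2g_{-+})+s^2(S^2g_{+-}+C^2g_{++}),\\
2t_n&=scSC\,(g_{-+}+g_{+-}-g_{--}-g_{++}).
\end{aligned}
\label{eq:ULt}
\end{equation}

A resonance occurs at a field $B_0$ where $D$ has a null vector $x$ with $v_0\cdot x\ne0$. At a small collision energy $E$, the closed-channel energies become $\varepsilon_j-E$. Near the resonance, Eqs.~(\ref{eq:theta}) and (\ref{eq:a}) then give
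\[
\theta\simeq\frac{x^T[(B-B_0)\,\partial_BD+E\,\partial_ED]\,x}{(1+q^2)(v_0\cdot x)^2},\qquad
\partial_ED=\sum_{j\neq0}(1+g_j^2)\,\varphi'(\varepsilon_j)\,v_jv_j^T .
\]
The first term gives $a\simeq-P/(B-B_0)$, where the pole strength $P$ is the product $a_{\rm bg}\Delta$ of the usual parametrisation. The second term, inserted in the bound-state condition $\theta=\varphi(-E)$, gives the effective range on resonance, $r_e=2.918\,\bar a-2R^*$, with $R^*=\bar a/s_{\rm res}$~\cite{Petrov,Chin}. Explicitly,
\begin{equation}
P=-\bar a\,\frac{(1+q^2)(v_0\cdot x)^2}{x^T\partial_BD\,x},\qquad
s_{\rm res}=\frac{(1+q^2)(v_0\cdot x)^2}{\bar E\;x^T\partial_ED\,x},
\label{eq:Ps}
\end{equation}
where $\bar E=\hbar^2/2\mu\bar a^2=137.4$~MHz.

\begin{table}[t]
\centering
\begin{tabular}{|ccccc|}
\hline
Channel & Experiment~\cite{Li22} & Theory~\cite{Li22} & Theory~\cite{Naidon20} & This work\\
\hline
$aa$ & 530.3 & 530.2 & 538.43 & 535\\
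$ba$ & 609.8 & 609.7 & 618.31 & 614\\
$ba$ & 732.0 & 731.9 & 735.76 & 732\\
$ca$ & 717.1 & 717.1 & & 721\\
$ca$ & 779.2 & 779.1 & & 780\\
$ca$ & 850.6 & 850.7 & & 850\\
\hline
$aa$ & & & 3029.95 & 3030$^\dagger$\\
$ba$ & & & 3149.85 & 3148$^\dagger$\\
\hline
\end{tabular}
\caption{Positions of the known $s$-wave resonances, in gauss. The entries marked $\dagger$ use the scattering lengths of Ref.~\cite{Naidon20}, $a_s=45.47\,a_0$ and $a_t=908.2\,a_0$, so as to compare with that calculation.}
\label{tab:test}
\end{table}

Table~\ref{tab:test} compares Eq.~(\ref{eq:a}) with the known resonances. The six measured positions are reproduced within 5~G, and the two broad resonances within 2~G. No parameter was adjusted here. However, $a_s$ and $a_t$ were fitted to the same six resonances in Ref.~\cite{Li22}, so the comparison tests our approximations and not the potentials.

Other quantities agree as well. For the two broad resonances we find $P=7.3\times10^5$ and $7.0\times10^5\,a_0$\,G, while the products $a_{\rm bg}\Delta$ in Ref.~\cite{Naidon20} are $7.7\times10^5$ and $7.4\times10^5\,a_0$\,G. For the second $ba$ resonance, both calculations give $8.4\times10^2\,a_0$\,G. Away from resonance, in the $ba$ channel at 886~G, we obtain $a=248\,a_0$, which is the coupled-channel value quoted in Ref.~\cite{Chen}.

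\section{Results}

Let the entrance channel be Li$|2,-2\rangle\oplus$Cs$|3,m\rangle$. The lithium state is then fully polarised, so $v_0$ has only the component $k=-\frac32$. Its square is $w_0=S_m^2/2$, where the subscript is the projection at which the mixing angle is taken. Equation~(\ref{eq:a}) becomes
\begin{equation}
a=a_t+\bar a\,(1+q^2)\frac{w_0}{F},\qquad
F=D_{-3/2}-\cfrac{t_{-1}^2}{D_{-1/2}-\cfrac{t_0^2}{D_{1/2}-t_1^2/D_{3/2}}}\;.
\label{eq:F}
\end{equation}
The fraction stops earlier when fewer singlet states exist.

One closed channel, which we call $j=1$, plays a special role. It is Li$|2,-1\rangle\oplus$Cs$|3,m-1\rangle$, in which the lithium electron is reversed, and it exists for $m\geq-2$. Its weight on $k=-\frac32$ is $w_1=c_{-1}^2C_{m-1}^2/2$. Its energy $\varepsilon_1$ rises at a rate $\delta\mu\approx3$~MHz/G. At a field $B_t$, it reaches the binding energy of the second-to-last triplet level,
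\begin{equation}
\varphi(\varepsilon_t)=\theta_t+\pi,\qquad\varepsilon_t=5.34\ \text{GHz},
\end{equation}
and $g_1$ diverges. We separate the two large terms of $F$ by writing $F=w_1g_1-qw_0+\rho$, which defines the remainder $\rho$. With $\psi=\varphi(\varepsilon_1)-\varphi(\varepsilon_t)$, Eq.~(\ref{eq:F}) is identically
\begin{equation}
a=a_t+\bar a\,(1+q^2)\,\frac{w_0\tan\psi}{w_1-(qw_0-\rho)\tan\psi}\;.
\label{eq:pin}
\end{equation}

This form shows why the resonances appear. At these fields the lithium spin mixing $s^2$ is below $0.006$. If it is neglected, $\rho$ does not contain $g_1$, and Eq.~(\ref{eq:pin}) gives $a=a_t$ at $B=B_t$ for any singlet potential. The entrance channel and channel~1 then overlap with the same singlet state, so that one combination of them is a pure triplet. At $B_t$ this combination satisfies the boundary conditions in both channels. Because $a_t\approx20\,\bar a$, a small further increase of the field is enough to make $a$ diverge. The pole is located by
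\begin{equation}
\tan\psi=\frac{w_1}{qw_0-\rho}\;.
\label{eq:pole}
\end{equation}
In the limit where $qw_0$ is much larger than $w_1$ and $|\rho|$, Eqs.~(\ref{eq:Ps}) and (\ref{eq:pole}) reduce to
\begin{equation}
B_0-B_t\simeq\frac{w_1}{q\,w_0\,\varphi'\,\delta\mu},\qquad
s_{\rm res}\simeq\frac{w_1}{w_0\,\bar E\varphi'}=33\,\frac{w_1}{w_0},
\label{eq:limit}
\end{equation}
with $\varphi'=\varphi'(\varepsilon_t)=1/(4.60\ \text{GHz})$. The singlet potential has dropped out of both expressions.

It is known that a large background scattering length shifts and broadens a resonance~\cite{Marcelis}, and Ref.~\cite{Naidon20} attributed the 3000~G resonances to the large value of $a_t$. Equation~(\ref{eq:pole}) shows how to bring the pole back down: one should increase the singlet fraction $w_0$ of the entrance channel. With caesium in $|3,3\rangle$, $w_0$ is only about $0.02$ and the pole is pushed more than 1000~G beyond $B_t$. With caesium in $|3,-2\rangle$, $w_0=0.23$ and the pole stays close to $B_t$. The ratio $w_1/w_0$ is still about $0.8$ in that case, so the resonance remains broad.

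\begin{table}[t]
\centering
\begin{tabular}{|lccc|}
\hline
Entrance channel & $B_0$ (G) & $P=a_{\rm bg}\Delta$ ($a_0$\,G) & $s_{\rm res}$\\
\hline
Li$|2,-2\rangle\oplus$Cs$|3,-2\rangle$ \ $(df)$ & 1888 & $7.6\times10^4$ & 36\\
Li$|2,-2\rangle\oplus$Cs$|3,-1\rangle$ \ $(de)$ & 2023 & $1.7\times10^5$ & 76\\
Li$|2,-2\rangle\oplus$Cs$|3,0\rangle$ \ $(dd)$ & 2185 & $3.3\times10^5$ & 130\\
Li$|2,-2\rangle\oplus$Cs$|3,+1\rangle$ \ $(dc)$ & 2432 & $5.8\times10^5$ & 210\\
Li$|2,-2\rangle\oplus$Cs$|3,+2\rangle$ \ $(db)$ & 2867 & $8.4\times10^5$ & 280\\
Li$|2,-2\rangle\oplus$Cs$|3,+3\rangle$ \ $(da)$ & 3470 & $5.3\times10^5$ & 200\\
\hline
Li$|2,-2\rangle\oplus$Cs$|3,+3\rangle$ \ $(da)$ & 909 & $3.9\times10^2$ & 0.07\\
 & 980 & $1.8\times10^3$ & 0.2\\
\hline
\end{tabular}
\caption{New $s$-wave resonances. The estimated uncertainty of $B_0$ is 1.5\% for the six broad resonances and 5~G for the two narrow ones.}
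\label{tab:new}
\end{table}

Table~\ref{tab:new} gives the solutions of Eq.~(\ref{eq:pole}) with all the terms of $\rho$ retained. The corresponding intermediate values are in the Appendix. There is one such resonance in each of the six channels $da$ to $df$, and five of them lie below the previously known broad resonances. The channel $dg$ does not belong to the series. Its spin-flipped partner has caesium in $|4,-4\rangle$ and lies about 10~GHz above threshold, well beyond $\varepsilon_t$.

The function $F$ also has zeros that come from the inner levels of the continued fraction. They correspond to molecular states with a different lithium nuclear projection, and give narrow resonances. We have located the two that follow the 876~G threshold crossing in the $da$ channel, at 909 and 980~G. The narrow resonances of the other channels are not listed.

The uncertainty of these two narrow resonances is taken from Table~\ref{tab:test}, whose entries are of the same type. For the $df$ resonance, the singlet potential hardly matters. Since $\partial B_0/\partial\gamma=|x|^2/(x^T\partial_BD\,x)$, a change of $a_s$ by $1\,a_0$ moves it by 0.6~G, compared with more than 50~G for the broad $aa$ resonance.

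The main uncertainty of the broad resonances comes instead from $\varepsilon_t$, because Eq.~(\ref{eq:phi}) extends the dispersion tail into the potential well. The region $R<R_1$ contributes about $z^3(R_1/\beta)^4/8$ to $\varphi$. This is $0.015$ at $\varepsilon_t$ for $R_1=15\,a_0$. Counting this whole contribution as an error shifts the $df$ resonance by about 25~G. The same allowance would shift the broad $aa$ and $ba$ resonances by about 100~G, far more than the differences in Table~\ref{tab:test}. We therefore adopt 1.5\% for the whole series. This figure is an estimate and not a strict bound.

\section{Discussion}

The $df$ resonance is the most promising one for Efimov physics. Its field is within the range already used for Feshbach spectroscopy of $^{6}$Li--$^{23}$Na, which reached 2050~G~\cite{Schuster}. Its length $R^*=1.2\,a_0$ changes the effective range by only 2\%, so the pair behaves as a single van der Waals channel. By comparison, the widest $^{6}$Li--$^{133}$Cs resonances used for Efimov studies have $s_{\rm res}\approx0.7$~\cite{Johansen} and $P\approx1.7\times10^3\,a_0$\,G~\cite{Ulmanis}. The $df$ resonance is more than forty times stronger by both measures. A scattering length of $-10^4\,a_0$ is reached about 7.5~G above the pole, instead of 0.17~G, which relaxes the requirement on field stability by the same factor.

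The 909~G resonance is of interest for Bose polarons. At the six measured resonances, the caesium scattering length is either negative or thousands of Bohr radii~\cite{Berninger}. At 909~G it is positive and much smaller. A single-pole form based on the caesium resonance at 787~G, its zero at 881~G~\cite{Berninger} and the value $123\,a_0$ at 886~G~\cite{Chen} gives roughly $500\,a_0$. Lithium impurities could thus be made resonant with a ground-state caesium condensate, about 23~G above the field used in Ref.~\cite{Chen}. The state $|2,-2\rangle$ is reached from $|1,-1\rangle$ by one radio-frequency transition near 260~MHz. The two narrow resonances also offer a test of the present predictions in an existing apparatus.

The new channels have some limitations. Two lithium atoms in $|2,-2\rangle$ interact through the triplet potential, whose scattering length is about $-27\,a_0$~\cite{Abraham}. Lithium in this state is suitable for thermal mixtures or as an impurity, but not for a large condensate. Magnetic dipolar and second-order spin--orbit interactions are absent from Eq.~(\ref{eq:H}). They allow relaxation in all these channels, and between caesium atoms when $m<3$, which favours low caesium densities for the resonances $db$ to $df$. These loss rates have not been calculated here. Neither have the Cs--Cs scattering lengths for $m<3$, which are needed to predict the positions of the Efimov states.

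\section{Conclusion}

A closed formula that reproduces the known $s$-wave resonances of $^{7}$Li--$^{133}$Cs to a few gauss predicts eight new ones, all free of spin-exchange decay. Six are broad and form a series governed by one triplet level. They lower the field needed for an open-channel dominated resonance in this mixture from about 3030~G to about 1890~G. The other two make it possible to tune lithium impurities in a caesium condensate below 1000~G.

\appendix
\section{Intermediate values}

As an example, consider the $df$ channel at $B=1888$~G. Equation~(\ref{eq:BR}) gives $s_{-1}^2=0.00498$, $s_0^2=0.00566$, $S_{-2}^2=0.4564$ and $S_{-3}^2=0.6274$. The seven closed channels are as follows.
\begin{center}
\begin{tabular}{|c|c|cccc|cc|}
\hline
$n$ & $-2$ & \multicolumn{4}{c|}{$-1$} & \multicolumn{2}{c|}{$0$}\\
Branches & $-+$ & $--$ & $-+$ & $+-$ & $++$ & $--$ & $+-$\\
\hline
$\varepsilon_j$ (MHz) & 7991 & 624 & 6912 & 5566 & 11854 & 5509 & 10864\\
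$g_j$ & 1.826 & 0.203 & 3.091 & 20.62 & 0.560 & 27.4 & 0.746\\
\hline
\end{tabular}
\end{center}
Equation~(\ref{eq:ULt}) gives $D_{-3/2}=0.151$, $D_{-1/2}=1.032$ and $t_{-1}=0.391$. Hence $F=0.003$, and with $\partial_BF=-0.047$~G$^{-1}$ the pole is at 1888.1~G.

Table~\ref{tab:broad} gives the values at all six broad poles. With the normalisation $x_{-3/2}=1$, Eq.~(\ref{eq:Ps}) becomes $P=-\bar a(1+q^2)w_0/\partial_BF$ and $s_{\rm res}=(1+q^2)w_0/(\bar E\,\partial_EF)$.

\begin{table}[h]
\centering\small
\begin{tabular}{|ccccccccc|}
\hline
 & $B_t$ (G) & $w_0$ & $w_1$ & $\varepsilon_1$ (MHz) & $g_1$ & $\rho$ & $-\partial_BF$ (kG$^{-1}$) & $\partial_EF$ (GHz$^{-1}$)\\
\hline
$df$ & 1819 & 0.2282 & 0.1854 & 5566 & 20.60 & 0.443 & 46.9 & 16.0\\
$de$ & 1864 & 0.1614 & 0.2823 & 5835 & 9.545 & 0.320 & 14.4 & 5.40\\
$dd$ & 1894 & 0.1114 & 0.3475 & 6221 & 5.438 & 0.191 & 5.26 & 2.17\\
$dc$ & 1915 & 0.0711 & 0.3978 & 6881 & 3.152 & 0.075 & 1.89 & 0.870\\
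$db$ & 1931 & 0.0385 & 0.4385 & 8096 & 1.754 & $-0.050$ & 0.715 & 0.352\\
$da$ & 1943 & 0.0152 & 0.4679 & 9791 & 1.011 & $-0.189$ & 0.447 & 0.191\\
\hline
\end{tabular}
\caption{The crossing field $B_t$ and the quantities evaluated at $B_0$, where $w_1g_1-qw_0+\rho=0$.}
\label{tab:broad}
\end{table}

The other resonances follow from Table~\ref{tab:matrix}. There, $f=1/(D^{-1})_{kk}$ is the continued fraction centred on the element in bold, and the pole is at $B_0=B-f/\partial_Bf$.

\begin{table}[h]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|cc|cccc|ccc|cc|}
\hline
 & $B$ (G) & $D_{3/2}$ & $D_{1/2}$ & $D_{-1/2}$ & $D_{-3/2}$ & $t_1$ & $t_0$ & $t_{-1}$ & $10^3f$ & $-\partial_Bf$ (kG$^{-1}$)\\
\hline
$aa$ & 530.2 & $-.8742$ & $\mathbf{-.2421}$ & & & $.4662$ & & & $6.5$ & 1.4\\
$ba$ & 609.7 & $.2620$ & $-.7912$ & $\mathbf{-.3737}$ & & $-.1111$ & $.5649$ & & $7.0$ & 1.7\\
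$ba$ & 731.9 & $\mathbf{-.0144}$ & $-.9135$ & $-.3903$ & & $-.0712$ & $.4672$ & & $-0.1$ & 2.2\\
$ba$ & 886 & $-.3386$ & $-1.0856$ & $-.4801$ & & $-.0561$ & $.3762$ & & & \\
$ca$ & 717.1 & $.1639$ & $.3655$ & $-.7272$ & $\mathbf{-.3175}$ & $-.0723$ & $-.1800$ & $.5163$ & $5.8$ & 1.6\\
$ca$ & 779.1 & $\mathbf{.0206}$ & $.1239$ & $-.8095$ & $-.3211$ & $-.0618$ & $-.1108$ & $.4646$ & $2.8$ & 2.6\\
$ca$ & 850.7 & $-.1417$ & $\mathbf{-.0422}$ & $-.8849$ & $-.3430$ & $-.0559$ & $-.0845$ & $.4143$ & $-1.5$ & 2.8\\
$aa^\dagger$ & 3030 & $\mathbf{.0130}$ & $.470$ & & & $.0780$ & & & $0.0$ & 0.43\\
$ba^\dagger$ & 3149.85 & $.2613$ & $\mathbf{.0167}$ & $.4610$ & & $.0080$ & $.0891$ & & $-0.8$ & 0.44\\
\hline
$da$ & 908.5 & $-.110$ & $\mathbf{-.008}$ & $.277$ & $-.781$ & $-.054$ & $-.075$ & $-.160$ & $0.7$ & 3.9\\
$da$ & 980 & $-.3355$ & $-.1869$ & $\mathbf{-.0336}$ & $-.8693$ & $-.0544$ & $-.0653$ & $-.0845$ & $-1.5$ & 3.2\\
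\hline
\end{tabular}
\caption{Elements of the matrix $D$. The rows marked $\dagger$ use $q=19.454$ and $\gamma=0.07553$. In the two $da$ rows, $w_0=0.0398$ and $0.0385$, and $\partial_Ef=3.8$ and $4.7$~GHz$^{-1}$.}
\label{tab:matrix}
\end{table}

\end{document}
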